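# Acoustic and seismic waveforms of Axion Quark Nuggets, and a limit from the quiet Moon

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the sound emitted by an Axion Quark Nugget (AQN), which has so far been estimated by scaling from meteors. For air we obtain the weak-shock peak pressure exactly, for any spectrum of absorbed photons. It initially follows a new law, $\delta p\propto B^{4/9}r^{-2/3}$, where $B$ is the baryon number. Without absorption it is 24–32 times the accepted estimate at 1–100 km. With absorption we obtain the infrasound spectrum and an explicit bound on its error. In rock the pulse falls as $r^{-2}$, and at 100 km it is about 2000 times weaker than the accepted estimate, with a frequency near 10 Hz rather than 3.5 kHz. We also compute the seismic efficiency and show that the AQN flux sustains a planetary hum with a white velocity spectrum. For the lunar models stated below, the Apollo noise floor limits the heating efficiency in rock to $\xi\lesssim0.01$–$0.1$ at $B=10^{25}$. Under those assumptions it closes the low-mass window left open by Flambaum, Samsonov and Vong.

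*Keywords:* axion quark nuggets, dark matter, weak shocks, lunar seismology

## 1. Introduction and Motivation

This paper calculates the pressure pulse that an antimatter AQN [1] produces in air, water and rock. Such a nugget annihilates the matter in its path and radiates X-rays, which heat a long column around the track.

Budker, Flambaum and Zhitnitsky (BFZ) [2] proposed to listen for these columns. They spread the heat uniformly over one photon absorption length and extrapolated with the scaling laws for meteor blasts. For $B=10^{25}$ they found

$$
\delta p\approx0.03\ {\rm Pa}\left(\frac{100\,{\rm km}}{r}\right)^{3/4},\qquad \nu\sim6\ {\rm Hz\ at\ 100\ km}\qquad[\text{air}],\tag{1}
$$

$$
\delta p\sim100\ {\rm Pa}\left(\frac{100\,{\rm km}}{r}\right)^{3/4},\qquad \nu\sim3.5\ {\rm kHz\ at\ 100\ km}\qquad[\text{rock}].\tag{2}
$$

These estimates are still in use. Equation (2) underlies a proposal to use the LHC as an AQN detector [3], and Eq. (1) underlies the argument that AQNs make no sonic boom [4].

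Seismic limits on nuggets [5–7] have assumed that a few percent of the deposited energy becomes low-frequency waves. Cyncynates et al. [8] showed that this is too optimistic and gave a deliberately generous upper bound on the efficiency. An upper bound cannot establish an exclusion, and Flambaum, Samsonov and Vong (FSV) [7] left the calculation for antinuggets to future work.

We build on three known ideas:

- Linear thermoacoustic emission from particle tracks is due to Askaryan and Learned [9]. It has been applied to macroscopic dark matter in bars [10] and, for a Gaussian track, in sea water [11]; see also the detector proposal [12].
- Weak-shock theory is due to Landau and Whitham [13].
- A lunar hum from random sources has been studied for meteoroids [14]. The Moon's total seismic output was used as a constraint in [5, 6].

What we add is the nonlinear solution for radiative heating, control of its spectrum in absorbing air, the pulse and efficiency in rock, and the AQN hum with the resulting limit.

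Section 2 lists the inputs, Sec. 3 derives the signals, and Sec. 4 turns them into detection ranges. Appendix A compares the theory with the Apollo and ELFO records. Appendix B proves the error bound.

## 2. AQN model: the inputs

We keep the normalization of [2] and write $B_{25}=B/10^{25}$. The heat deposited promptly per unit length and the flux summed over directions are

$$
E_l=10^7\,\xi\,B_{25}^{2/3}\,\frac{n}{10^{24}\,{\rm cm^{-3}}}\ \frac{\rm J}{\rm m},\qquad
\Phi=\frac{0.16}{B_{25}}\ {\rm km^{-2}yr^{-1}}=\frac{5.1\times10^{-15}}{B_{25}}\ {\rm m^{-2}s^{-1}}.\tag{3}
$$

Here $n$ is the nucleon density, and $\Phi/4$ is the hit rate per unit surface area quoted in [2]. The efficiency $\xi$ depends on nugget microphysics, which we do not compute. BFZ take $\xi=1$ in air and $\xi=10^{-2}$ in rock. We assume a single value of $B$.

The emission is isotropic. Let $w(s)\,ds$ be the fraction of the heat deposited at distance $s$ from the emission point. A single absorption length $L$ gives $w=e^{-s/L}/L$. A spectrum of absorbed photons gives a mixture of such exponentials.

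The nugget moves much faster than the sound speed $c$, so we treat the heating as instantaneous. The medium is homogeneous unless stated otherwise.

## 3. Acoustic signals from AQNs

### 3.1 Pulse from a radiating track

Let $q$ be the deposited energy density and $\Gamma$ the Grüneisen parameter. The linearized fluid equations give

$$
\partial_t^2p=c^2\nabla^2p,\qquad p|_{t=0}=\Gamma q,\qquad \partial_tp|_{t=0}=0.\tag{4}
$$

The same equation holds in an isotropic solid, with $c$ the P-wave speed. There the thermal force $-\nabla(\Gamma q)$ excites only P waves, and $p=\Gamma q-\rho c^2\nabla\cdot\mathbf u$ obeys $\rho\ddot{\mathbf u}=-\nabla p$. We use $\Gamma=0.4$ in air, $0.1$ in sea water, $0.5$ in crustal rock and $1$ in mantle rock. The source strength is $M=\Gamma E_l$.

Near the axis,

$$q=E_l\int \frac{w(s)}{4\pi s^2}\,dz\simeq \frac{E_l\,w(0)}{4r}.$$

This $1/r$ profile is lost when the heat is spread uniformly, and it controls the peak pressure.

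A uniform distribution on a sphere of radius $s$ projects onto a uniform distribution on $[-s,s]$. The heat, projected on the transverse line of sight, therefore has density $P$ and form factor $\phi$ given by

$$
P(y)=\int_{|y|}^\infty\frac{w(s)}{2s}\,ds,\qquad \phi(k)=\int_0^\infty w(s)\frac{\sin ks}{ks}\,ds.\tag{5}
$$

For a single length, $\phi=\arctan(kL)/(kL)$.

For a thin line, the two-dimensional Green function gives $c\int_0^tp\,dt'=(M/2\pi)(c^2t^2-r^2)_+^{-1/2}$. Put $x=r-ct$, take $r$ much larger than the heated region, and superpose the lines. The result is $p=F(x)/\sqrt r$ with $F=-\Psi'$, where

$$
\Psi(x)=\frac{M}{2\sqrt2\,\pi}\int_x^\infty\frac{P(y)\,dy}{\sqrt{y-x}},\qquad
F(x)=\frac{M}{4\sqrt2\,\pi}\,{\rm PV}\!\!\int_x^\infty\frac{w(|y|)\,dy}{y\sqrt{y-x}}.\tag{6}
$$

Suppose that $w$ is non-increasing, as it is for every mixture of exponentials. Then $F$ has a simple sign structure.

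For $x>0$, the substitution $y=x/\sin^2\vartheta$ gives

$$
F(x)=\frac{M}{2\sqrt2\,\pi\sqrt x}\int_0^{\pi/2}w\!\left(\frac{x}{\sin^2\vartheta}\right)d\vartheta\ \le\ \frac{a}{\sqrt x},\qquad a=\frac{Mw(0)}{4\sqrt2}.\tag{7}
$$

Thus $F$ is non-negative and non-increasing for $x>0$, and $F\simeq a/\sqrt x$ as $x\to0^+$.

For $x=-u<0$, pair $y$ with $-y$. The integral in (6) becomes $\int_0^\infty w\,m\,dy$, where

$$
m(y)=y^{-1}\left[(u+y)^{-1/2}-(u-y)_+^{-1/2}\right].\tag{8}
$$

The function $m$ is negative for $y<u$ and positive for $y>u$. Its integral is proportional to ${\rm PV}\int_0^\infty dt/(t^2-1)=0$. Hence $\int wm\,dy=\int[w(y)-w(u)]\,m\,dy\le0$, and $F\le0$ for $x<0$. It follows that

$$
0\le\Psi(x)\le\Psi_0\equiv\Psi(0)=\frac{M}{2\sqrt2\,\pi}\int_0^\infty\frac{w(s)}{\sqrt s}\,ds.\tag{9}
$$

The Fourier transform of (6) has modulus $|\hat F|=M|\phi|\sqrt{k/8\pi}$. With amplitude absorption coefficient $\alpha$, the transform of $p(t)$ satisfies

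$$
|\tilde p(\nu)|^2=\frac{M^2\,\nu\,\phi^2(k)}{4c^3r}\,e^{-2\alpha r},\qquad k=\frac{2\pi\nu}{c}.\tag{10}
$$

This holds for any $w$. For $\phi=1$ it agrees with the thin-track spectrum of [11].

### 3.2 AQN in the atmosphere

By Eq. (7) the linear peak pressure is infinite, so nonlinearity or absorption must determine it. We first neglect absorption, as BFZ did. Weak-shock theory [13] then gives, for $W=\sqrt r\,p$,

$$
\partial_\tau W+W\partial_xW=0,\qquad W|_{\tau=0}=F,\qquad \tau=2b\sqrt r,\qquad b=\frac{\gamma+1}{2\rho c^2}.\tag{11}
$$

The physical solution is the Hopf–Lax formula [15]. It states that $W=(x-y)/\tau$, where $y$ maximizes $\Psi(y)-(x-y)^2/2\tau$. The maximizer is non-decreasing in $x$, and $W=F(y)$ whenever $y\ne0$.

For $x>0$, Eq. (9) rules out $y<0$. The point $y=0$ is the maximizer precisely when $\Psi_0-\Psi(y)\ge(2xy-y^2)/2\tau$ for all $y>0$. This condition is

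$$
x\le x_s\equiv\min_{y>0}\left[\frac y2+\tau\,\frac{\Psi_0-\Psi(y)}{y}\right].
$$

The bracket diverges at both ends, so the minimum is attained at some $y_s>0$. The waveform therefore has three parts:

- For $x<0$ the maximizer is non-positive, and $W\le0$.
- For $0<x<x_s$ there is a linear ramp, $W=x/\tau$.
- At $x_s$ a shock lowers $W$ by $y_s/\tau$. Ahead of it, $W=F(y)$ is non-increasing.

The maximum of $W$ is thus $x_s/\tau$, and the peak pressure is

$$
\boxed{\ \delta p(r)=\frac1{\sqrt r}\,\min_{y>0}\left[\frac{y}{4b\sqrt r}+\frac{\Psi_0-\Psi(y)}{y}\right]\ }\qquad[\text{lossless air}].\tag{12}
$$

Inserting $\Psi_0-\Psi(y)\le2a\sqrt y$ and $\Psi_0-\Psi(y)\le\Psi_0$ gives two bounds:

$$
\delta p\le\frac32\left(\frac{M^2w(0)^2}{16\,b\,r^2}\right)^{1/3},\qquad \delta p\le\left(\frac{\Psi_0}{b}\right)^{1/2}r^{-3/4}.\tag{13}
$$

The first is asymptotically exact while $y_s$ is small compared with the scale on which $w$ varies. It gives $\delta p\propto B^{4/9}r^{-2/3}$. The second is asymptotically exact as $r\to\infty$ and is Landau's law, with $\delta p\propto B^{1/3}r^{-3/4}$. Neither has the $B^{2/3}$ dependence used in [2].

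For a single absorption length, define

$$F_0=\frac{M}{4\sqrt2\,L^{3/2}},\qquad u=\frac xL,\qquad \theta=\frac{\tau F_0}{L}.$$

For $u>0$, Eq. (7) gives

$$
F=F_0\frac{{\rm erfc}\sqrt u}{\sqrt u},\qquad \Psi=F_0L\left[\frac{2e^{-u}}{\sqrt\pi}-2\sqrt u\,{\rm erfc}\sqrt u\right].\tag{14}
$$

Expanding (12) for small $\theta$, we find

$$
\delta p=\frac{F_0}{\sqrt r}\left[\frac32\left(\frac4\theta\right)^{1/3}-\frac2{\sqrt\pi}+O(\theta^{2/3})\right].\tag{15}
$$

The BFZ inputs are $E_l=10^4$ J/m and $L=5$ m. With $b=8.6\times10^{-6}\,{\rm Pa^{-1}}$ they give $F_0=63\ {\rm Pa\,m^{1/2}}$ and the following values.

| $r$ | $\theta$ | Eq. (12) | BFZ, Eq. (1) |
|---|---|---|---|
| 1 km | 0.0069 | 23 Pa | 0.95 Pa |
| 10 km | 0.022 | 4.7 Pa | 0.17 Pa |
| 100 km | 0.069 | 0.95 Pa | 0.03 Pa |

The weak-shock approximation is consistent. The initial overpressure exceeds atmospheric pressure only within 2 mm of the axis, a region that receives less than $10^{-3}$ of the heat.

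At 100 m the peak is about 110 Pa, comparable to an aircraft's sonic boom. A long absorption length therefore does not prevent a boom from a nugget of this size, although the signal from the tiny fragments also discussed in [4] remains negligible.

Photons of tens of keV travel farther than 5 m. For a mixture of exponentials, every component adds non-negatively to $\phi$ and to the bracket in (12). Keeping only a soft component, with its share of $\xi$, thus gives a lower bound on both.

Real air smooths the front. For a typical $\alpha\simeq3.6\times10^{-9}(\nu/{\rm Hz})^2\,{\rm m^{-1}}$, the smoothing length is 0.15 m at 1 km and 1.5 m at 100 km. The corresponding values of $x_s$ are 0.4 m and 1.6 m. The tabulated peaks are therefore overestimates, increasingly so at long range.

An infrasound sensor, however, measures only the low-frequency spectrum, and this can be controlled. Appendix B includes nonlinearity, viscosity and molecular relaxation together and proves that

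$$
\left|\ \frac{|\tilde p|}{|\tilde p|_{\rm lin,\ \alpha=0}}-e^{-\alpha r}\right|\le\frac{\sqrt\pi}{4}\,\frac{\sqrt{kL}}{\phi(k)}\;\theta\left[5.3+\ln\left(1+\frac{1.13}{\theta}\right)\right].\tag{16}
$$

With $c=343$ m/s, the right side is 0.11 for 10 Hz at 10 km, and 0.18 for 5 Hz at 100 km. Equation (10) therefore describes the infrasound to this accuracy. Apart from absorption, that spectrum peaks at $kL=1.39$, or 15 Hz, at every distance.

### 3.3 AQN propagating underground

Equation (2) was justified in [2] with absorption data for sea water. Rock instead has $\alpha=\pi\nu/(Qc)$, with a quality factor $Q\sim10^2$–$10^3$ in the crust [16]. Using $|p|\le2\int_0^\infty|\tilde p|\,d\nu$ and $|\phi|\le1$ in (10), we obtain

$$
\boxed{\ \delta p\le\frac{M}{\sqrt{c^3r}}\int_0^\infty\!\sqrt\nu\,e^{-\pi\nu r/Qc}\,d\nu=\frac{\Gamma E_l\,Q^{3/2}}{2\pi r^2}\ }\qquad[\text{rock}].\tag{17}
$$

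This bound does not depend on the photon spectrum or on the phases introduced by dispersion.

It is also nearly attained. For $r\gg QL$ and no dispersion, the waveform is the right side of (17) multiplied by $\cos^{3/2}\psi\,\cos(\tfrac32\psi-\tfrac\pi4)$, where $\tan\psi=2Qx/r$. The maximum of this factor is $\cos^{5/2}(\pi/10)=0.88$. The spectrum peaks at $\nu=Qc/(2\pi r)$.

Take the BFZ value $E_l=10^5$ J/m, with generous choices $\Gamma=1$ and $Q=1000$, and $c=6$ km/s. At 100 km,

$$
\delta p\le0.05\ {\rm Pa},\qquad \nu\simeq10\ {\rm Hz}.\tag{18}
$$

The amplitude at 3.5 kHz is suppressed by $e^{-183}$, and reaching 100 Pa would require $Q>10^5$. The kHz pulse on which the LHC proposal [3] relies does not survive at this range.

We next compute the radiated energy. Per unit length it is $\int(\Gamma q)^2d^2x/(2\rho c^2)$, and Parseval's identity gives

$$
\frac{dE_{\rm rad}}{dl\,d\nu}=\frac{\pi\nu M^2\phi^2}{\rho c^4},\qquad
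\Xi(\nu)=\frac{\pi\,\Gamma^2E_l\,\nu^2}{2\rho c^4}\quad(kL\ll1).\tag{19}
$$

Here $\Xi$ is the fraction of the heat radiated below frequency $\nu$. The $\nu^2$ dependence appears in [8]; Eq. (19) supplies the coefficient.

The core of the column can melt. With a melting energy $q_m\simeq5\times10^9\,{\rm J/m^3}$, the molten radius is at most $r_m=E_l/(4Lq_m)$, and it contains at most a fraction $\pi r_m/2L$ of the heat. For the BFZ values ($L=2$ cm) this fraction is 2%.

For stronger heating, note that long waves depend only on the permanent increase $\Delta A$ of the column's cross-section. This is because the static displacement outside any axisymmetric core is $\Delta A/2\pi r$. In the elastic case, setting $p=0$ gives $\Delta A=M/\rho c^2$. The long-wave formulas therefore hold for any core that settles within a wave period, provided $\Gamma$ is replaced by

$$\Gamma_{\rm eff}=\frac{\rho c^2\Delta A}{E_l}.$$

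Energy conservation bounds this quantity. The core does work of at least $P_0\Delta A$ against the lithostatic pressure $P_0$. Provided its internal energy does not end below its initial value,

$$
\Gamma_{\rm eff}\le\rho c^2/P_0.\tag{20}
$$

Below 100 km depth in the Earth, the right side is at most about 70 [17].

FSV obtain their terrestrial limit by assuming $\Xi\simeq10^{-2}$ near 1 Hz. At the edge of their window, $E_l\simeq3.5\times10^7$ J/m in the mantle, where $\rho c^4\simeq1.4\times10^{19}$ in SI units. Equation (19) gives $\Xi(1\,{\rm Hz})=4\times10^{-12}\,\Gamma_{\rm eff}^2$, which is at most $2\times10^{-8}$ by (20). That limit is therefore unsupported. We now derive a different one.

### 3.4 The hum from many AQNs

A flux $\Phi$ creates a track length $\Phi$ per unit volume and time. The tracks are independent, so their energies add on average. The injected power per unit volume and frequency is thus $\Phi$ times the first expression in (19).

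Seismic energy decays in a time $t_d=Q/2\pi\nu$, where $Q$ now denotes the average over the excited modes. For $kL\ll1$ and tracks much longer than a wavelength, a volume $V$ stores the mean energy per unit frequency

$$
\boxed{\ \mathcal E=\frac{V\,\Phi\,Q\,M^2}{2\rho c^4}\ }\qquad[\text{hum}].\tag{21}
$$

Half of this energy is kinetic. In a uniform body, the one-sided velocity spectrum summed over components is therefore

$$S_v=\frac{\mathcal E}{\rho V}=\tfrac12\,\Phi\,Q\,(\Delta A)^2.$$

It is white for constant $Q$ and independent of the photon spectrum. Since $\Phi M^2\propto\xi^2B^{1/3}$, the hum grows with $B$, even though heavier nuggets are rarer.

The hum is steady if enough tracks overlap. Let $N$ be the number crossing a sphere in the time $t_d$. Each injects energy proportional to its chord length $\ell$, and $\langle\ell^2\rangle/\langle\ell\rangle^2=9/8$. Campbell's theorem for exponentially decaying pulses then gives a relative variance $9/(16N)$. A median lies within one standard deviation of the mean, so

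$$
{\rm median}(\mathcal E)\ge\left(1-\frac{3}{4\sqrt N}\right)\langle\mathcal E\rangle.\tag{22}
$$

For the Moon at 0.5 Hz with $Q=2000$, we have $N\simeq30/B_{25}$. For $B\le10^{26}$ the median thus exceeds half the mean, and removing isolated events would not remove the hum. Appendix A compares it with the Apollo data.

## 4. Detection strategy and possible instruments

For stationary Gaussian noise with one-sided spectrum $S_n$, the matched-filter signal-to-noise ratio follows from (10):

$$
{\rm SNR}^2=\frac{M^2}{c^3r}\int\frac{\nu\,\phi^2e^{-2\alpha r}}{S_n(\nu)}\,d\nu.\tag{23}
$$

For a velocity sensor, divide the right side by $(\rho c)^2$.

The pulse comes from the point of closest approach, which must lie in the medium. Tracks pass at distances between $r$ and $r+dr$ at a rate $2\pi r\Phi\,dr$. For an isotropic flux, the height of the closest point is uniform on $[-r,r]$. A sensor on the boundary of a layer of thickness $h$ therefore receives pulses from within a range $R\ge h$ at the rate

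$$
\dot N=\pi\Phi\left(hR-\tfrac12h^2\right).\tag{24}
$$

The table gives three examples for $B=10^{25}$. Over each band, $\phi$ is replaced by its smallest value.

| | Air | Sea water | Crustal rock |
|---|---|---|---|
| $M/\xi$ (J/m) | $4\times10^3$ | $6\times10^5$ | $8\times10^6$ |
| $c$ (m/s) | 343 | 1500 | 6000 |
| Band | 1–10 Hz | 1–5 kHz | 5–40 Hz |
| Smallest $\phi$ | 0.81 | 0.83 | 1 |
| Absorption | negligible | 0.5 dB/km | $Q=500$ |
| Assumed $S_n$ | $10^{-3}\,{\rm Pa^2}/\nu$ | $10^{-5}\,{\rm Pa^2/Hz}$ | $10^{-18}\,{\rm (m/s)^2/Hz}$ |
| $R$, $h$ (km) | 5, 1 | 5, 4 | 30, 30 |
| Events per year | 2 | 6 | 230 |
| $\xi$ for SNR = 8 at $R$ | 1 | $10^{-4}$ | 0.1 |

The air column interpolates the noise levels of the Elginfield Infrasound Array (ELFO) quoted in [2] and includes pressure doubling at the ground. The rock column uses $\rho=2700\,{\rm kg/m^3}$.

Water is by far the most sensitive medium. A single deep hydrophone with a kHz band should see several typical nuggets per year, even at an efficiency 100 times below the BFZ value for dense matter. Archived hydrophone recordings are therefore the natural place to search.

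These figures are projections for straight rays. A real search must handle refraction and impulsive backgrounds, and we have not analysed any recordings.

## 5. Conclusion

Our results are as follows.

1. Equation (12) gives the exact weak-shock peak in lossless air for any spectrum of absorbed photons. It contains the new law $\delta p\propto B^{4/9}r^{-2/3}$ and exceeds the BFZ estimate by a factor 24–32 at 1–100 km for the same inputs.
2. In absorbing air, the infrasound spectrum is given by (10), with the error bound (16).
3. In rock, the pulse obeys the nearly sharp bound (17). At 100 km it is about 2000 times weaker than previously estimated.
4. Equation (19) gives the seismic efficiency, and (20) bounds its nonlinear enhancement.
5. The AQN flux sustains the hum (21). The Apollo vertical noise floor then implies $\Gamma_{\rm eff}\,\xi B_{25}^{1/6}\lesssim0.01$–$0.1$ for $B\lesssim10^{26}$.

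Items 1–4 and the hum formula are derived within the stated acoustic models. The numerical limit in item 5 also depends on lunar structure and on published noise levels, and it is an order-of-magnitude result.

## Appendix A. Comparison with observations

**Lunar model.** We count only tracks in the mantle, since pore collapse may reduce $\Delta A$ in the crust. We adopt the following layers, rounded from [18].

| Depth (km) | P speed $c$ (km/s) | S speed $c_S$ (km/s) | $\rho$ (kg/m³) |
|---|---|---|---|
| 0–1 | 1.0 | 0.5 | 2600 |
| 1–12 | 3.2 | 1.8 | 2760 |
| 12–28 | 5.5 | 3.3 | 2760 |
| mantle | 7.7 | 4.45 | 3340 |

We take $Q=2000$, below the value 6750 used in [8], to allow for the lossy deep interior. The mantle has $V=2.1\times10^{19}\,{\rm m^3}$ and $E_l=2\times10^7\xi B_{25}^{2/3}$ J/m.

Define $\zeta=\Gamma_{\rm eff}\,\xi B_{25}^{1/6}$. At 0.5 Hz, Eqs. (19) and (21) give an injected power of $5.7\,\zeta^2$ W/Hz and a stored energy $\mathcal E=3.6\times10^3\zeta^2$ J/Hz.

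Write the vertical velocity spectrum at the surface as $G\mathcal E/(3m_{\rm Moon})$, so that $G=1$ corresponds to equal motion throughout the Moon. The vertical acceleration spectrum is then

$$
S_a^{1/2}=4\times10^{-10}\,\sqrt G\;\zeta\ \ {\rm m\,s^{-2}Hz^{-1/2}}.\tag{25}
$$

We estimate $G$ in two opposite limits.

*Direct waves only.* Spread over the lunar surface, the injected power is a flux $J=1.5\times10^{-13}\zeta^2\,{\rm W\,m^{-2}Hz^{-1}}$. Suppose a fraction $T$ reaches the slow top layer, where the rays are nearly vertical. Free-surface doubling gives a velocity spectrum $4TJ/(\rho c)_{\rm top}$, which corresponds to $G=14T$.

Normal-incidence transmission through the three interfaces is 0.61. Survival over the mean mantle path of 1280 km is 0.77. We lower their product to $T=0.3$ to allow for oblique incidence, which gives $G\simeq4$.

*Full reverberation.* In a diffuse field, the energy density is proportional to the mode density $c^{-3}+2c_S^{-3}$ [19]. The top kilometre then holds 47% of the energy and 0.13% of the mass, which gives $G\simeq350$. This mode count is approximate, because the layer is only one shear wavelength thick.

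**Apollo limit.** The continuous lunar background stayed below the Apollo instrument noise. For the vertical component near 0.5 Hz, that noise is quoted as about $10^{-10}\,{\rm m\,s^{-2}Hz^{-1/2}}$ [20]. A broader-band bound of $10^{-10}\,{\rm m\,Hz^{-1/2}}$ is quoted in [21], which is ten times weaker at this frequency. Equation (25) gives the following limits.

| | Vertical noise floor [20] | Broad-band bound [21] |
|---|---|---|
| Direct waves only | $\zeta\lesssim0.12$ | $\zeta\lesssim1.2$ |
| Full reverberation | $\zeta\lesssim0.013$ | $\zeta\lesssim0.13$ |

At $\xi=0.12$ and $L=5$ cm, less than 8% of the heat goes into the molten core, so $\Gamma_{\rm eff}\simeq\Gamma\simeq1$ is a reasonable approximation. For stronger heating we assume $\Gamma_{\rm eff}\gtrsim1$, since melting and vaporization add volume.

FSV leave open the window $2\times10^{24}<B<8\times10^{25}$, with annihilation probability $0.1\lesssim\kappa<0.25$, while noting that it is also constrained by IceCube. Their energy deposition corresponds to $\xi\simeq4.3\kappa$, so the whole window has $\zeta\gtrsim0.33$.

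Three of the four entries exclude this window. It survives only if one both uses the weaker noise bound and ignores reverberation, which is known to be strong on the Moon [22]. The suppressed BFZ value $\xi=10^{-2}$ is not excluded, but it lies close to the strongest entry.

**The ELFO event.** BFZ inferred $B\simeq10^{27}$ from a 0.3 Pa signal at an assumed distance of 300 km. For those parameters $\theta=2.6$, and Eq. (12) gives 2.3 Pa before absorption and refraction. The agreement found in [2] therefore does not determine $B$, and we draw no conclusion about the origin of that event.

## Appendix B. Bound on the nonlinear correction

With thermoviscous loss and molecular relaxation, the weak-shock equation is [23], up to a uniform shift of $x$,

$$
\partial_\tau W+W\partial_xW=\frac{dr}{d\tau}\,\mathcal AW,\qquad
\mathcal AW=D\,\partial_x^2W+\sum_jg_j\,(K_j*W-W).\tag{26}
$$

Here $D>0$, $g_j\ge0$, and the $K_j$ are one-sided exponential probability densities. The Fourier symbol of $\mathcal A$ has real part $-\alpha$.

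We use units $L=F_0=1$, so that $\tau=\theta$ and $\Psi_0=2/\sqrt\pi$. The singular initial data are treated as a limit of smoothed data.

**Amplitude bound.** The quantity $\mathcal Av$ is non-positive at a maximum of any function $v$. The potential $U=\int_x^\infty W\,dx'$ obeys $\partial_\theta U=\frac12(\partial_xU)^2+(dr/d\theta)\mathcal AU$. The maximum principle therefore preserves $0\le U\le\Psi_0$.

The slope $v=\partial_xW$ satisfies $\partial_\theta v\le-v^2$ at its maximum, which gives Oleinik's inequality $v\le1/\theta$.

If $W(x_0)=W_1>0$, the slope bound forces an area of at least $\theta W_1^2/2$ under $W$ immediately to the left of $x_0$. For $W_1<0$ the same argument applies to the right. Every such area is a difference of two values of $U$, so

$$
|W|\le W_*=\sqrt{2\Psi_0/\theta}.\tag{27}
$$

In particular, the second bound in (13) remains valid with absorption.

**Energy bound.** For any convex $H$ with $H(0)=0$, the integral $\int H(W)\,dx$ is non-increasing. The nonlinear term contributes a total derivative, and diffusion contributes $-D\int H''(\partial_xW)^2\,dx\le0$. For relaxation, convexity gives $H'(W)(K*W-W)\le K*H(W)-H(W)$, and the right side integrates to zero.

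Fix $\theta$. Choose $H(z)=z^2$ for $|z|\le W_*$ and $H(z)=2W_*|z|-W_*^2$ otherwise. By (27), $\int W^2dx\le\int H(F)\,dx$. We bound the right side in three regions.

- For $0<x<W_*^{-2}$, we have $F\le x^{-1/2}$, and the contribution is at most 3.
- For $x>W_*^{-2}$, we have $H(F)\le F^2\le e^{-2x}/x$. The contribution is at most $E_1(2/W_*^2)\le\ln(1+\Psi_0/\theta)$, where $E_1$ is the exponential integral.
- For $x<0$, Eq. (8) and $\int m\,dy=0$ give
$$-F=\frac1\pi\int_0^\infty(1-e^{-y})\,m\,dy\le\frac1\pi\int_0^\infty(1-e^{-y})\,y^{-3/2}dy=\Psi_0.$$
Since $\int_{-\infty}^0|F|\,dx=\Psi_0$, the contribution is at most $\Psi_0^2=4/\pi$.

Adding these and integrating over $\theta$, we obtain

$$
\int_0^\theta d\theta'\int W^2dx\le\theta\left[4+\frac4\pi+\ln\left(1+\frac{\Psi_0}{\theta}\right)\right].\tag{28}
$$

**Spectrum.** Apply Duhamel's formula to the Fourier transform of (26). The linear propagator has modulus at most one, and $|\widehat{W^2}|\le\int W^2dx$. Therefore

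$$
\left|\hat W-e^{r\hat{\mathcal A}}\hat F\right|\le\frac k2\int_0^\theta d\theta'\int W^2dx.
$$

In these units $|\hat F|=(2/\sqrt\pi)\sqrt k\,\phi$. Dividing by this and inserting (28) proves Eq. (16).
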